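\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\co}{\operatorname{co}}
\newcommand{\poly}{\mathrm{poly}}

\title{The complexity of archetypal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Archetypal analysis summarizes $N$ points in $\R^d$ by a polytope with $k$ vertices that lies in their convex hull. Its statistical theory concerns the global minimizers of a nonconvex problem, while the algorithms in use carry no global guarantee. We determine the cost of approximating the global minimum. We give a deterministic algorithm that attains it up to a factor $1+\e$, in any dimension, by solving $f(k,\e)N^{O(k^2)}$ convex quadratic programs. The quadratic exponent is optimal: under the Exponential Time Hypothesis, no algorithm with exponent $o(k^2)$ achieves even the factor $N^{1/2-\gamma}$, for any $\gamma>0$. That factor is NP-hard to achieve when $k$ is part of the input, and already for $k=2$ the time cannot be polynomial in $1/\e$ unless $\mathrm P=\mathrm{NP}$. The same construction shows that, under the Exponential Time Hypothesis, deciding whether a matrix has nonnegative rank at most $r$ requires an exponent of order $r^2$. This closes the gap between the lower bound of Arora, Ge, Kannan, and Moitra and the algorithm of Moitra.
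\end{abstract}

\section{Introduction}
Let $X_N=\{x_i\}_{i\in[N]}\subset\R^d$ be a dataset, where $[N]=\{1,\dots,N\}$ and points may repeat. Given $k\in\mathbb N$, \emph{archetypal analysis} asks for a pointset $A=\{a_\ell\}_{\ell\in[k]}$ that solves
\begin{equation}\label{e:arch}
\min_{A\subset\co(X_N)}F(A),\qquad\text{where}\qquad
F(A)=\Big(\frac1N\sum_{i=1}^N d^2\big(x_i,\co(A)\big)\Big)^{1/2}.
\end{equation}
Here $\co(\cdot)$ is the convex hull and $d(\cdot,\cdot)$ is the Euclidean distance. The points $a_\ell$ are the \emph{archetypes}. We call $A$ \emph{feasible} if $A\subset\co(X_N)$, and we denote the minimum by $F_\star$. If $X$ is the matrix with columns $x_i$, then
\begin{equation}\label{e:matrix}
NF_\star^2=\min_{C\in\R^{N\times k},\ B\in\R^{k\times N}}\|X-XCB\|^2 ,
\end{equation}
where $C$ and $B$ are \emph{stochastic}, meaning that their columns are probability vectors. Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix.

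The method is due to Cutler and Breiman \cite{CB}, who observed that \eqref{e:matrix} is convex in each of $B$ and $C$ and proposed to minimize over them in turn. Faster local solvers \cite{MH,CMH}, coresets \cite{MB}, and seeding rules \cite{MS} followed, and the survey \cite{survey} describes many applications. Osting, Wang, Xu, and Zosso \cite{OWXZ} gave the method a statistical foundation: for independent samples from a compactly supported measure, the solutions of \eqref{e:arch} converge along subsequences to solutions of a continuum problem. Their theorem concerns \emph{global} minimizers, which alternating minimization need not find, and the survey singles out this nonconvexity as a main challenge. Han, Osting, Wang, and Xu \cite{HOWX} showed how to shrink the problem with a controlled loss, but their error bounds assume that the smaller problem is solved globally. To the best of our knowledge, no polynomial-time algorithm with a multiplicative guarantee has been known for any $k\ge2$ when $d$ is part of the input.

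This paper addresses the resulting question. \emph{Can the global minimum of \eqref{e:arch} be approximated in polynomial time, and if so, at what cost in $k$?}

We assume that the data are rational and write $L$ for the number of bits in the input. An algorithm \emph{achieves the factor} $\lambda$ if it returns a number between $F_\star$ and $\lambda F_\star$. For rational $A$ the number $F(A)^2$ can be computed in polynomial time, so lower bounds for this task also apply to algorithms that return archetypes.

\subsection{Approximation for a fixed number of archetypes}
Our first result is an approximation scheme. It makes no assumption on the data, and the exponent of $N$ depends on neither $d$ nor $\e$.

\begin{thm}\label{t:upper}
There is a deterministic algorithm that, given $X_N$, $k$, and $\e\in(0,1)$, returns a feasible pointset $A$ with $k$ points and $F(A)\le(1+\e)F_\star$ in time
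\[
2^{O(k^3\e^{-2}\log(2k/\e))}\;N^{O(k^2)}\;L^{O(1)} .
\]
\end{thm}

The algorithm performs one round of alternating minimization from each member of an explicit list of starting points. The main difficulty is that $F_\star$ can be exponentially smaller than the diameter of the data, so a Euclidean grid of polynomial size cannot give a multiplicative guarantee. We overcome this with an estimate (Lemma~\ref{l:stab}) in which the cost of perturbing the archetypes is proportional to $F$ itself.

\begin{rem}
The proof of consistency for compactly supported measures in \cite{OWXZ} uses the optimality of the archetypes in a single comparison of objective values, where an error of $o(1)$ is harmless. It therefore applies to the output of Theorem~\ref{t:upper} whenever $\e=\e_N\to0$. For fixed $k$ and $\e_N=(\log N)^{-1/3}$, the running time remains polynomial.
\end{rem}

Exact solution is out of reach, and so is a polynomial dependence on $1/\e$.

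\begin{thm}\label{t:two}
Unless $\mathrm P=\mathrm{NP}$, no algorithm achieves the factor $1+\e$ for $k=2$ in time $(L/\e)^{O(1)}$.
\end{thm}

\subsection{Lower bounds for a growing number of archetypes}
The Exponential Time Hypothesis (ETH) asserts that, for some $c>0$, satisfiability of 3-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{c\nu})$. Under this hypothesis the exponent $k^2$ in Theorem~\ref{t:upper} cannot be improved, even if we accept a very poor approximation.

\begin{thm}\label{t:lower}
Fix $\gamma\in(0,1/2)$. The following statements hold even for inputs with $d<k$.
\begin{enumerate}
\item[(i)] If $k$ is part of the input, it is NP-hard to achieve the factor $N^{1/2-\gamma}$.
\item[(ii)] Under ETH, no algorithm achieves the factor $N^{1/2-\gamma}$ in time $f(k)L^{o(k^2)}$, for any function $f$.
\end{enumerate}
\end{thm}

Thus, under ETH, the optimal exponent is $\Theta(k^2)$ for every factor from $1+\e$ up to $N^{1/2-\gamma}$. This range ends at the right place, because the exponent drops to $k$ near the factor $N^{1/2}$.

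\begin{prop}\label{p:subset}
There are $k$ data points that form a pointset $A$ with $F(A)\le 2k\sqrt N\,F_\star$. Hence this factor can be achieved in time $N^kL^{O(1)}$.
\end{prop}

\subsection{Lower bounds for nonnegative matrix factorization}
The \emph{nonnegative rank} of a nonnegative matrix $M$ is the least $r$ such that $M$ is a product of two real nonnegative matrices with inner dimension $r$. Arora, Ge, Kannan, and Moitra \cite{AGKM} showed that, for fixed $r$, one can decide in polynomial time whether the nonnegative rank is at most $r$. They also showed that ETH rules out the exponent $o(r)$. Moitra \cite{Moitra} gave an algorithm with exponent $O(r^2)$. As far as we know, the gap between $r$ and $r^2$ has remained open. The construction behind Theorem~\ref{t:lower} shows that Moitra's exponent is optimal.

\begin{thm}\label{t:nmf}
Under ETH, no algorithm decides whether a nonnegative rational matrix of bit length $L$ has nonnegative rank at most $r$ in time $f(r)L^{o(r^2)}$, for any function $f$.
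\end{thm}

\subsection{A brief review of complexity results for other unsupervised learning methods}
Archetypal analysis is often compared with $k$-means clustering. That problem is NP-hard for $k=2$ \cite{ADHP}, and we deduce Theorem~\ref{t:two} from this fact. However, $k$-means has an approximation scheme that runs in linear time for fixed $k$ and $\e$ \cite{KSS}, and the $k$-means++ seeding comes within a factor $O(\log k)$ of the optimum in expectation \cite{AV}. Theorem~\ref{t:lower} shows that neither result has an analogue for \eqref{e:arch}, provided that the hardness assumptions extend to randomized algorithms.

Exact nonnegative matrix factorization is NP-hard by a theorem of Vavasis \cite{Vav}, and its least squares version is strongly NP-hard already in rank two \cite{Van}. The reductions in \cite{Vav,AGKM} ask for a polytope with few vertices nested between two given polytopes; see also \cite{GG}. Ours does too. The difference is that in \cite{AGKM} each discrete choice uses its own vertices, whereas here each of $m^2$ choices belongs to a \emph{pair} of vertices, and only $O(m)$ vertices are needed.

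Several of our tools come from earlier work. Retaining a few singular directions is standard in clustering \cite{FSS}, and enumerating a small sketch of the unknown factor is used for weighted low-rank approximation in \cite{RSW}. Forcing a point to a vertex of a product of polygons with one quadratic inequality appears in \cite{KKW}. Packing many equations into one integer equation is used for ETH lower bounds in \cite{PW}, and fooling sets are a standard tool for the nonnegative rank.

\subsection{Outline}
Section~\ref{s:upper} contains the algorithm and the proofs of Theorems~\ref{t:upper} and \ref{t:two}. In Section~\ref{s:lower} we develop the reduction and prove Theorem~\ref{t:lower} and Proposition~\ref{p:subset}. Section~\ref{s:nmf} adapts the reduction to prove Theorem~\ref{t:nmf}. Section~\ref{s:disc} lists some open problems.

\section{Proof of Theorems~\ref{t:upper} and \ref{t:two} for a fixed number of archetypes}\label{s:upper}
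Write $K=\co(X_N)$ and $R_\star=\sqrt NF_\star$, and let $\B$ be the closed unit ball. We may assume that $N>k$ and that $1/\e$ is an integer. We begin with the perturbation estimate.

\begin{lem}\label{l:stab}
Let $A=\{a_\ell\}_{\ell\in[k]}$ and $A'=\{a'_\ell\}_{\ell\in[k]}$ be feasible, and let $0\le\eta<1$ and $\tau\ge0$. If
$a_\ell\in(1-\eta)a'_\ell+\eta K+\tau\B$ for every $\ell$, then
\[
F(A')\le F(A)+\frac{\eta\sqrt N\,F(A)+\tau}{1-\eta}.
\]
\end{lem}

\begin{proof}
Let $h$, $h'$, and $h_K$ be the support functions of $\co(A)$, $\co(A')$, and $K$ on the unit sphere. Every data point is within $\sqrt NF(A)$ of $\co(A)$, so $h_K\le h+\sqrt NF(A)$. The hypothesis gives
\[
h\le(1-\eta)h'+\eta h_K+\tau\le(1-\eta)h'+\eta h+\eta\sqrt NF(A)+\tau .
\]
Therefore $\co(A)\subset\co(A')+t\B$ with $t=(\eta\sqrt NF(A)+\tau)/(1-\eta)$. Hence $d(x_i,\co(A'))\le d(x_i,\co(A))+t$ for every $i$, and the claim follows from the triangle inequality.
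\end{proof}

We use this to place a low-dimensional projection of the archetypes on a grid adapted to the data. Put $M=128kN^2/\e^2$ and $\Gamma=[-1,1]\cap M^{-1}\Z$. For a linear map $\pi$ of rank at most $k$, define
\[
\mathcal G=\Big\{\pi x_{i_0}+\sum_{j=1}^k t_j(\pi x_{i_j}-\pi x_{i_0})\ :\ i_0,\dots,i_k\in[N],\ t_1,\dots,t_k\in\Gamma\Big\}.
\]

\begin{lem}\label{l:grid}
There is a feasible pointset $A'$ with $F(A')\le(1+\e/2)F_\star$ and $\pi a'_\ell\in\mathcal G$ for all $\ell\in[k]$.
\end{lem}

\begin{proof}
Let $\eta=\e/(4\sqrt N)$, so that $M=8kN/\eta^2$. By Lemma~\ref{l:stab}, applied to an optimal pointset with $\tau=0$, it suffices to prove the following. For every probability vector $c\in\R^N$ there is a probability vector $c'$ with $(1-\eta)c'\le c$ and $\pi Xc'\in\mathcal G$. Indeed, we then have $Xc\in(1-\eta)Xc'+\eta K$.

Let $S=\{i:c_i\ge\eta/(2N)\}$. Restrict $c$ to $S$ and normalize it to obtain a probability vector $\bar c$. On $S$ we have $c_i\le\bar c_i\le c_i/(1-\eta/2)$.

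Let $r\le k$ be the affine dimension of $\{\pi x_i\}_{i\in S}$, and choose $i_0,\dots,i_r\in S$ whose projections span a simplex of largest $r$-dimensional volume. By Cramer's rule, the affine coordinates of each $\pi x_i$, $i\in S$, with respect to this simplex lie in $[-1,1]$. The same is then true of $\pi X\bar c$, so
\[
\pi X\bar c=\pi x_{i_0}+\sum_{j=1}^r t_j(\pi x_{i_j}-\pi x_{i_0}),\qquad |t_j|\le1 .
\]
Choose $t_j'\in\Gamma$ with $|t'_j-t_j|\le1/M$, and set
\[
c'=\bar c+\sum_{j=1}^r(t'_j-t_j)(e_{i_j}-e_{i_0}).
\]
Then $\pi Xc'\in\mathcal G$, and the entries of $c'$ sum to one. Only entries in $S$ change, each by at most $k/M=\eta^2/(8N)\le\eta c_i/4$. Consequently
\[
0\le c_i'\le c_i\Big(\frac1{1-\eta/2}+\frac\eta4\Big)\le\frac{c_i}{1-\eta}\qquad(i\in[N]).\qedhere
\]
\end{proof}

The part of the data that $\pi$ discards will be handled by a net whose size does not depend on the dimension.

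\begin{lem}\label{l:net}
Let $E\in\mathbb Q^{d\times N}$ and $\delta\in(0,1)$. There is a set $\mathcal W\subset\mathbb Q^N$ of size $2^{O(\delta^{-2}\log(2/\delta))}$ such that every vector $E^Tu$ with $\|u\|\le1$ is within $\delta\|E\|$ of $\mathcal W$. It can be listed in time $|\mathcal W|$ times a polynomial in $1/\delta$ and the bit length of $E$.
\end{lem}

\begin{proof}
Write a singular value decomposition as $E^Tu=\sum_j\sigma_j\langle g_j,u\rangle f_j$, with $\sigma_1\ge\sigma_2\ge\cdots$. Let $J=\lceil16/\delta^2\rceil$. The terms with $j>J$ contribute a vector of norm at most $\sigma_{J+1}\le\|E\|/\sqrt J\le\delta\|E\|/4$. For $j\le J$, round $\langle g_j,u\rangle\in[-1,1]$ to a multiple of $1/\lceil4/\delta\rceil$. This changes the sum by at most $\delta\|E\|/4$, since $\sum_j\sigma_j^2=\|E\|^2$. We obtain a net of radius $\delta\|E\|/2$ and of the stated size. The other half of the allowed error lets us replace the vectors $\sigma_jf_j$ by rational approximations, which can be computed in polynomial time \cite{PC}.
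\end{proof}

We need two further published results. Convex quadratic programs with rational data can be solved exactly in polynomial time \cite{KTK}. Also, every matrix $X$ has at most $k$ columns such that the orthogonal projection $\pi$ onto their span satisfies $\|X-\pi X\|\le\sqrt{k+1}\,\|X-Y\|$ for all $Y$ of rank at most $k$ \cite{DRVW}.

\medskip\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Among the spans of at most $k$ data points, find the one whose orthogonal projection $\pi$ minimizes $\sigma=\|X-\pi X\|$. Put $E=X-\pi X$, and take a rational $\bar\sigma\in[\sigma,2\sigma]$.
\item Form $\mathcal G$, and form the net $\mathcal W$ of Lemma~\ref{l:net} with $\delta=\e/(8(k+1))$.
\item Run over all $G\in\R^{d\times k}$ with columns in $\mathcal G$, all $H\in\R^{k\times k}$ with entries in $\bar\sigma\Gamma$, and all $W\in\R^{k\times N}$ with rows in $\mathcal W$. For each triple, find a stochastic $B$ that minimizes
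\[
\phi(B)=\big(\|\pi X-GB\|^2+\|W-HB\|^2\big)^{1/2},
\]
and then a stochastic $C$ that minimizes $\|X-XCB\|$.
\item Return the columns of $XC$ for the triple that gives the smallest value of $\|X-XCB\|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The output is feasible by construction. Each triple requires two convex quadratic programs, and there are at most
\[
\big(N^{k+1}(2M+1)^k\big)^k\,(2M+1)^{k^2}\,|\mathcal W|^k
\]
triples. This gives the running time. It remains to find one triple that leads to $\|X-XCB\|\le(1+\e)R_\star$.

Since $XCB$ has rank at most $k$, we have $\sigma\le\sqrt{k+1}\,R_\star$. Let $Z$ be the matrix whose columns are the points $A'$ of Lemma~\ref{l:grid}. Put $G=\pi Z$ and $Y=Z-\pi Z$. The columns of $Y$ are convex combinations of the columns of $E$, so their norms are at most $\sigma$.

Write the polar decomposition $Y=UH_0$, where $H_0=(Y^TY)^{1/2}$ and $U$ is a partial isometry, and put $W_0=U^TE$. The entries of $H_0$ lie in $[-\sigma,\sigma]$, and $\|W_0\|\le\sigma$. Expanding $\|E-YB\|^2$ shows that, for every $B$,
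\begin{equation}\label{e:split}
\|X-ZB\|^2=\phi_0(B)^2+\big(\sigma^2-\|W_0\|^2\big),\qquad
\phi_0(B)^2=\|\pi X-GB\|^2+\|W_0-H_0B\|^2 .
\end{equation}

The columns of $U$ have norm at most one. Hence the list contains a matrix $W$ with
\[
\|W-W_0\|\le\sqrt k\,\delta\sigma\le\e R_\star/8 .
\]
It also contains a matrix $H$ whose entries are within $\bar\sigma/M$ of those of $H_0$. For every stochastic $B$,
\[
\|(H-H_0)B\|\le\sqrt{Nk}\,\bar\sigma/M\le\e R_\star/8 .
\]
For the triple $(G,H,W)$ we therefore have $|\phi-\phi_0|\le\e R_\star/4$ on all stochastic matrices. So the minimizer $B$ of $\phi$ satisfies $\phi_0(B)\le\min\phi_0+\e R_\star/2$. The last term in the first identity of \eqref{e:split} is nonnegative and independent of $B$, and so
\[
\|X-ZB\|\le\sqrt N\,F(A')+\e R_\star/2\le(1+\e)R_\star .
\]
Since $Z=XC'$ for some stochastic $C'$, the minimization over $C$ does at least as well.
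\end{proof}

For Theorem~\ref{t:two} we use the result of Aloise, Deshpande, Hansen, and Popat \cite{ADHP} that it is NP-hard to compute the optimal 2-means cost of the columns of a matrix $X\in\{0,\pm1\}^{d\times N}$. This cost is
\[
\kappa=\min_S\|X(I-\Pi_S)\|^2,
\]
where $S$ runs over the nonempty proper subsets of $[N]$ and $\Pi_S$ is the orthogonal projection onto the vectors that are constant on $S$ and on its complement. Note that $\kappa\le dN$ and that $\kappa$ has denominator at most $N^2$.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Consider the data $(x_i,Te_i)\in\R^{d+N}$, where $T\ge dN$ is an integer, and let $k=2$. With $P=CB$, the objective in \eqref{e:matrix} is
\[
\|X(I-P)\|^2+T^2\|I-P\|^2 .
\]
Each $\Pi_S$ has the form $CB$, so the minimum $\mathrm{OPT}$ is at most $\kappa+T^2(N-2)$.

Let $P$ be optimal. Its row space contains $\one$ and has dimension at most two. Hence $P=P\Pi$ for a projection $\Pi=\frac1N\one\one^T+vv^T$, where $v\perp\one$ is a unit vector. This gives $\|I-P\|^2=N-2+\|P-\Pi\|^2$, and therefore $\|P-\Pi\|\le\delta:=\sqrt{dN}/T$.

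Put $a=\max_iv_i$ and $b=-\min_iv_i$. Since $P$ has nonnegative entries, $ab\le1/N+\delta$. Thus
\[
\sum_i(a-v_i)(v_i+b)=Nab-1\le N\delta .
\]
All terms of the sum are nonnegative, so each $v_i$ is within $\sqrt{N\delta}$ of $a$ or of $-b$. Let $S$ be the set of indices for which $a$ is the nearer value. Then $\|(I-\Pi_S)v\|\le N\sqrt\delta$, and
\[
\|\Pi-\Pi_S\|^2=2\|(I-\Pi_S)v\|^2\le2N^2\delta .
\]
It follows that $\|X(I-P)\|\ge\sqrt\kappa-3N\sqrt{dN\delta}$. Hence
\[
\kappa-(dN)^{O(1)}T^{-1/2}\le\mathrm{OPT}-T^2(N-2)\le\kappa .
\]
Take $T$ and $1/\e$ to be suitable fixed powers of $dN$. Then the factor $1+\e$ determines $\kappa$ to within $N^{-4}/3$, and hence exactly.
\end{proof}

\section{Proof of Theorem~\ref{t:lower} and Proposition~\ref{p:subset} for a growing number of archetypes}\label{s:lower}
The reduction has three stages. We first spread a formula over an $m\times m$ array. We then express the array problem through $O(m)$ unknown vectors in dimension $O(m)$. Finally, we turn these vectors into archetypes.

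\subsection{An array problem}
\begin{defin}
An \emph{array problem} consists of positive integers $m,n,p$ and maps $\phi_{il},\psi_{il}\colon\{0,\dots,n\}\to\Z^p$ for $i,l\in[m]$. It is \emph{solvable} if there are numbers $s_{il}\in\{0,\dots,n\}$ such that
\[
\sum_{l}\phi_{il}(s_{il})=0\quad\text{for every row }i,\qquad
\sum_{i}\psi_{il}(s_{il})=0\quad\text{for every column }l .
\]
It is \emph{small} if $p=m$ and all entries of $\phi_{il}$ and $\psi_{il}$ lie in $[-n,n]$.
\end{defin}

Call a formula \emph{sparse} if every clause has at most three literals and every variable occurs at most three times. Satisfiability of sparse formulas is NP-hard \cite{Tovey}. By the sparsification lemma \cite{IPZ} and the same linear-size reduction, ETH implies that for some $c_0>0$ it cannot be decided in time $O(2^{c_0\nu})$, where $\nu$ is the number of clauses.

\begin{lem}\label{l:array}
A sparse formula with $\nu$ clauses can be converted, in time polynomial in $\nu$, $m$, and $n$, into a small array problem that is solvable if and only if the formula is satisfiable. One may take either
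\begin{enumerate}
\item[(a)] $m=5\nu$ and $n=9^3$, or
\item[(b)] any fixed $m$ and $n=O_m(9^{5\nu/m^2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each clause two new Boolean variables $y,y'$, and replace it by the equation stating that the sum of its literals equals $1+y+y'$. The resulting system has at most $5\nu$ occurrences of variables.

Divide the variables into $m$ rows and the equations into $m$ columns. Cell $(i,l)$ holds the occurrences of variables of row $i$ in equations of column $l$. Let $b$ bound the number of occurrences in a cell. For (a), give each variable its own row and each equation its own column, so that $b=3$ works.

For (b), choose rows with at most $5\nu/m+3$ occurrences each. Classify the equations by the list of rows of their variables, and distribute each of the at most $(m+1)^5$ classes as evenly as possible among the columns. Then we may take $b=5\nu/m^2+O_m(1)$.

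Let $n=9^b$, and use the lowest binary digits of $s_{il}$ to give a value to each occurrence in cell $(i,l)$. Row $i$ must check that consecutive occurrences of each of its variables have equal values. Column $l$ must check its own equations. In each case there are at most $mb$ linear equations. When such an equation is written with right side zero, its left side and all its partial sums lie in $[-8,8]$.

Split the equations of a row or column into $m$ batches of at most $b$ equations. Combine those in a batch with the multipliers $1,9,\dots,9^{b-1}$. The combination vanishes only if each of its equations holds. It is also a sum over the cells of the row or column of functions of $s_{il}$ bounded by $9^b$, once the constant terms are assigned to the first cell. These functions are the $m$ entries of $\phi_{il}$ or $\psi_{il}$.
\end{proof}

\subsection{Packing systems}
\begin{defin}
A \emph{packing system} consists of the following data.
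\begin{itemize}
\item A finite set of \emph{methods}, partitioned into \emph{jobs}.
\item A convex set $P_\theta\subset\R^D$ for each method $\theta$. The $D$ coordinates are called \emph{resources}.
\item A list of \emph{tasks} $(\Theta,y)$, where $\Theta$ is a set of methods and $y\in(\R\cup\{\infty\})^D$ is a \emph{budget}. For each method $\theta$, exactly one task has $\Theta=\{\theta\}$; it is the \emph{test} of $\theta$.
\end{itemize}
A choice of points $w_\theta\in P_\theta$ is a \emph{$\delta$-solution} if for each task there are weights $\beta_\theta\ge0$, $\theta\in\Theta$, that sum to one within each job meeting $\Theta$ and satisfy
\[
\sum_{\theta\in\Theta}\beta_\theta w_\theta\le y+\delta\one .
\]
A \emph{solution} is a $0$-solution.
\end{defin}

The points $w_\theta$ are shared by all tasks, while the weights may change from task to task. The products $\beta_\theta w_\theta$ are the source of nonconvexity.

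Given an array problem, we define a packing system with methods $u_i$, $v_l$, and $c_l$, for $i,l\in[m]$. Its jobs are the singletons $\{u_i\}$ and the pairs $\{v_l,c_l\}$. Its resources are
$(\xi,\zeta,\omega,\alpha,\alpha')\in\R^m\times\R^m\times\R\times\R^p\times\R^p$.
With $s$ ranging over $\{0,\dots,n\}$ and sums of sets taken in the sense of Minkowski, put
\begin{align*}
P_{u_i}&=\sum_{l=1}^m\co\big\{\big(-s\,e_l,\ s^2e_i,\ -s^2,\ \phi_{il}(s),\ -\phi_{il}(s)\big)\big\},\\
P_{v_l}&=(n\,e_l,0,0,0,0)+\sum_{i=1}^m\co\big\{\big(0,\ -ns\,e_i,\ s^2,\ \psi_{il}(s),\ -\psi_{il}(s)\big)\big\},\\
P_{c_l}&=\{0\}.
\end{align*}
The tasks are as follows; any budget not mentioned is infinite.
\begin{enumerate}
\item[(T1)] Each test requires $\alpha\le0$ and $\alpha'\le0$.
\item[(T2)] The task with $\Theta=\{u_1,\dots,u_m,v_1,\dots,v_m\}$ requires $\omega\le0$.
\item[(T3)] For each $i$, the task with $\Theta=\{u_i\}\cup\{v_l,c_l:l\in[m]\}$ requires $\xi\le0$ and $\zeta_i\le0$.
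\end{enumerate}

\begin{lem}\label{l:gadget}
The array problem is solvable if and only if this system has a solution. If the array problem is small and the system has a $\delta$-solution with $\delta\le1/(20m^3n^2)$, then the array problem is solvable.
\end{lem}

\begin{proof}
Suppose that the numbers $s_{il}$ solve the array problem. Take $s=s_{il}$ in the corresponding summands of $P_{u_i}$ and $P_{v_l}$. Then (T1) and (T2) hold. In the $i$th task of (T3), give weight $s_{il}/n$ to $v_l$ and the remaining weight to $c_l$. This makes $\xi=0$ and $\zeta_i=0$.

Conversely, consider a $\delta$-solution. The point in the $l$th summand of $P_{u_i}$ is an expectation over a random variable $\mathsf s_{il}\in\{0,\dots,n\}$. The point in the $i$th summand of $P_{v_l}$ is an expectation over a random variable $\mathsf t_{il}$. Take all these variables independent. If $\beta_l$ is the weight of $v_l$ in the $i$th task of (T3), then
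\[
n\beta_l\le\E\mathsf s_{il}+\delta,\qquad
\sum_l\E\mathsf s_{il}^2\le\sum_ln\beta_l\,\E\mathsf t_{il}+\delta .
\]
Since $0\le\E\mathsf t_{il}\le n$, we get
\[
\sum_l\E\mathsf s_{il}^2\le\sum_l\E\mathsf s_{il}\,\E\mathsf t_{il}+(mn+1)\delta .
\]
Task (T2) gives $\sum_{i,l}\E\mathsf t_{il}^2\le\sum_{i,l}\E\mathsf s_{il}^2+\delta$. Combining the two inequalities yields
\[
\sum_{i,l}\E(\mathsf s_{il}-\mathsf t_{il})^2\le2m(mn+1)\delta+\delta\le5m^2n\delta=:\delta' .
\]
If $\delta=0$, then $\mathsf s_{il}$ and $\mathsf t_{il}$ are equal to the same constant, and (T1) says that these constants solve the array problem.

In the small case we have $\delta'\le1/4$ and $\mathbb P(\mathsf s_{il}\ne\mathsf t_{il})\le\delta'$. By independence, each of the two variables has a value of probability at least $1-\delta'$. The two values agree, since otherwise the variables would differ with probability at least $9/16$. Call the common value $s_{il}$. By (T1), every entry of $\sum_l\phi_{il}(s_{il})$ and of $\sum_i\psi_{il}(s_{il})$ has absolute value at most
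\[
\delta+2mn\delta'\le11m^3n^2\delta<1 .
\]
These entries are integers, so they vanish.
\end{proof}

\subsection{The conic form of a packing system}\label{s:cone}
Translating every $P_\theta$ by a vector $z$, and each budget by $z$ times the number of jobs that meet its task, does not change the $\delta$-solutions except by that translation. When the sets $P_\theta$ are bounded, infinite budgets can be replaced by sufficiently large finite ones. We may therefore \emph{normalize} our systems so that $P_\theta\subset[0,C]^D$ and the budgets are finite and nonnegative.

Now consider a system with nonnegative sets $P_\theta$ and finite nonnegative budgets, whose only jobs with more than one method are the pairs $\{v_l,c_l\}$. For each $l$, append three resources $\iota_l,\kappa_l,\kappa'_l$, called \emph{licenses}. The method $v_l$ has $\iota_l=1$, the method $c_l$ has $\kappa_l=\kappa'_l=1$, and all other license entries are zero. A task has budget one for the licenses of the methods in $\Theta$, and budget zero for the other licenses. Also introduce a coordinate $t_j$ for each job $j$, and let $j(\theta)$ be the job of $\theta$.

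In the space of pairs $(t,w)$, where $w$ now includes the licenses, define
\[
g_\theta=(e_{j(\theta)},w_\theta)\quad\text{for each method }\theta,\qquad
g_\rho=(0,e_\rho)\quad\text{for each resource }\rho .
\]
We call the $g_\rho$ \emph{slack vectors}. The \emph{task vector} of $(\Theta,y)$ is $(t,y)$, where $t$ is the indicator of the jobs that meet $\Theta$. Comparing coordinates gives
\begin{equation}\label{e:cone}
(w_\theta)\text{ is a solution}\iff\text{every task vector is a nonnegative combination of the }g_\theta\text{ and }g_\rho .
\end{equation}

\subsection{From packing systems to archetypes}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
Fix a small array problem and its packing system. In this proof, $\poly$ denotes a quantity bounded by $(2mn)^c$ for an absolute constant $c$.

\emph{Step 1: replacing sums by convex hulls.} Each $P_\theta$ has the form $\sum_{h=1}^m\co(Y_{\theta h})$, where each $Y_{\theta h}$ consists of at most $n+1$ integer points of norm $\poly$. Add $m$ resources, and replace $P_\theta$ by the convex hull of the points
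\[
m\,(y,e_h),\qquad h\in[m],\ y\in Y_{\theta h}.
\]
Give the new resources budget one in every test and infinite budget in the other tasks.

A point of the new polytope is $\sum_h\mu_h(y_h,e_h)$, with $y_h\in\co(Y_{\theta h})$, $\mu_h\ge0$, and $\sum_h\mu_h=m$. Taking all $\mu_h=1$ shows that every solution of the old system gives a solution of the new one. Conversely, in a $\delta$-solution the test forces $\mu_h\le1+\delta$ for all $h$, and hence $|\mu_h-1|\le m\delta$. The points $\sum_hy_h$ then form a $(\poly\cdot\delta)$-solution of the old system.

Normalize the new system, with $1\le C\le\poly$, and pass to its conic form. It has $2m$ jobs, $3m$ methods, and $8m+1$ resources, so it lives in dimension $d=10m+1$.

\emph{Step 2: the data.} A \emph{type} is a method, a resource, or an additional symbol $o$. Let $k=11m+2$ be the number of types. We define two families of points, both with nonnegative coordinates.

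The \emph{outer points} of a method $\theta$ are the points $(e_{j(\theta)},w)$, where $w$ runs over the at most $m(n+1)$ points that generate $P_\theta$. The outer point of a resource $\rho$ is $g_\rho$, and the outer point of $o$ is the origin.

The \emph{inner points} are the origin, the slack vectors, and the task vectors divided by $\Lambda$. Here $\Lambda\le\poly$ is the largest coordinate sum of a task vector.

Suppose that the array problem is solvable. Let $A$ consist of the origin and the vectors $g_\theta$ and $g_\rho$ of a solution. Each of the latter vectors has coordinate sum at least one, so the coefficients in \eqref{e:cone} sum to at most $\Lambda$. Hence $\co(A)$ contains all inner points. Also, $A$ lies in the convex hull $K$ of the outer points.

In particular, if some inner point lies outside $K$, then the array problem is unsolvable. This can be checked by linear programming, so we assume that all inner points lie in $K$. The dataset consists of each outer point once and each inner point $R$ times, where $R$ is chosen in Step 4. Its convex hull is $K$.

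\emph{Step 3: recovering a solution.} Suppose that $A=\{a_h\}_{h\in[k]}\subset K$ and that every inner point is within $\delta$ of $\co(A)$. We claim that the array problem is solvable if $\delta$ is a sufficiently small inverse power of $2mn$.

Write
\[
a_h=\sum_\theta T_{\theta h}\,z_{\theta h},
\]
where $\theta$ runs over the types, $(T_{\theta h})_\theta$ is a probability vector, and $z_{\theta h}$ is in the convex hull of the outer points of type $\theta$. For each inner point $q$, fix a probability vector $\lambda(q)$ with $\|q-\sum_h\lambda_h(q)a_h\|\le\delta$, and put
\[
\tau_\theta(q)=\sum_h\lambda_h(q)T_{\theta h}.
\]
Say that $q$ \emph{excludes} $\theta$ if some coordinate vanishes at $q$ and equals one on all outer points of type $\theta$. All coordinates are nonnegative, so in that case $\tau_\theta(q)\le\delta$.

Associate an inner point $q_\theta$ with each type: the scaled test vector for a method, $g_\rho$ for a resource $\rho$, and the origin for $o$. These points have the following properties.
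\begin{itemize}
\item For a method $\theta$, the point $q_\theta$ excludes every other method, through a job coordinate or a license. Its job coordinate then gives $\tau_\theta(q_\theta)\ge1/\Lambda-2\delta$.
\item For a resource $\rho$, the point $q_\rho$ excludes all methods and all other resources. Hence $\tau_\rho(q_\rho)\ge1-\delta-kC\delta$.
\item The origin excludes all types other than $o$. Hence $\tau_o(q_o)\ge1-k\delta$.
\end{itemize}
For small $\delta$, we thus have $\tau_\theta(q_\theta)\ge1/(2\Lambda)$ for every type. Put $\eta=1/(2k\Lambda)$, and choose an index $h(\theta)$ with $\lambda_{h(\theta)}(q_\theta)\,T_{\theta h(\theta)}\ge\eta$. Both factors are at least $\eta$. If $q_\theta$ excludes $\theta'$ and $\delta<\eta^2$, it follows that
\begin{equation}\label{e:pure}
T_{\theta'h(\theta)}\le\delta/\eta<\eta\le T_{\theta'h(\theta')},
\end{equation}
and so $h(\theta)\ne h(\theta')$. Of any two distinct types, one is excluded by the point associated with the other. Thus $\theta\mapsto h(\theta)$ is injective, and since there are $k$ types and $k$ archetypes, it is a bijection.

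A method $\theta$ is excluded by $q_{\theta'}$ for every type $\theta'\neq\theta$. So \eqref{e:pure} gives
\[
T_{\theta h}\le\delta/\eta\qquad\text{for every method $\theta$ and every }h\ne h(\theta).
\]
In other words, each method is carried almost entirely by a single archetype. Define $w_\theta\in P_\theta$ by $z_{\theta h(\theta)}=(e_{j(\theta)},w_\theta)$. For every inner point $q$, the vector $\sum_h\lambda_h(q)T_{\theta h}z_{\theta h}$ then differs from $\tau_\theta(q)(e_{j(\theta)},w_\theta)$ by at most $C\delta/\eta$ in each coordinate.

Now let $q$ be the scaled vector of a task $(\Theta,y)$, and put $\beta_\theta=\Lambda\tau_\theta(q)$ for each method. The methods outside $\Theta$ are excluded by $q$, so their weights are at most $\Lambda\delta$. The weights within each job that meets $\Theta$ sum to one up to $\Lambda\delta$. Finally, the slack vectors are nonnegative, so
\[
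\sum_\theta\beta_\theta w_\theta\le y+\Lambda(\delta+kC\delta/\eta)\one .
\]
Discard the weights outside $\Theta$ and renormalize within each job. This shows that $(w_\theta)$ is a $(\poly\cdot\delta)$-solution. Step 1 and Lemma~\ref{l:gadget} now prove the claim.

\emph{Step 4: the gap.} Fix $\delta$ as in Step 3, with $1/\delta\le\poly$. If the array problem is solvable, then the pointset of Step 2 has errors only at outer points, so $NF_\star^2\le\poly$. If it is unsolvable, then every feasible pointset misses an inner point by more than $\delta$, so $NF_\star^2\ge R\delta^2$.

Since $R\le N\le\poly\cdot R$, the ratio of these two bounds is at least $N/(2mn)^{c}$ for an absolute constant $c$. Take $R=(2mn)^{\lceil c/\gamma\rceil}$. The ratio is then at least $N^{1-\gamma}$, which exceeds the square of $N^{1/2-\gamma}$. Hence an algorithm that achieves the factor $N^{1/2-\gamma}$ decides the array problem. The dataset is constructed in time $(2mn)^{O(1/\gamma)}$, and $d<k$.

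Lemma~\ref{l:array}(a) now proves (i). For (ii), suppose that the factor can be achieved in time $f(k)L^{g(k)}$, with $1\le g(k)=o(k^2)$. Fix $m$ and apply Lemma~\ref{l:array}(b). Then $k=11m+2$ is a constant, and $L=O_m(2^{c_1\nu/m^2})$, where $c_1$ depends only on $\gamma$. Satisfiability is therefore decided in time
\[
O_m\big(\nu^{O(1)}\,2^{c_2\nu\,g(11m+2)/m^2}\big),
\]
where $c_2$ depends only on $\gamma$. For large $m$ this is $O(2^{c_0\nu})$, which contradicts ETH.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subset}]
Let $A$ be optimal, and let $\pi$ be the orthogonal projection onto its affine hull, which has dimension less than $k$. Then $\|x_i-\pi x_i\|\le\sqrt NF_\star$ for all $i$. By Carath\'eodory's theorem, each $a_\ell=\pi a_\ell$ is a convex combination of at most $k$ points $\pi x_i$. One of them, say $\pi x_{i_\ell}$, has weight at least $1/k$. Therefore
\[
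a_\ell\in\tfrac1kx_{i_\ell}+\big(1-\tfrac1k\big)\co(X_N)+\sqrt NF_\star\B .
\]
Lemma~\ref{l:stab} gives $F(\{x_{i_\ell}\}_{\ell\in[k]})\le F_\star+(2k-1)\sqrt NF_\star\le2k\sqrt NF_\star$. The algorithm tries all choices of $k$ data points.
\end{proof}

\section{Proof of Theorem~\ref{t:nmf} for nonnegative matrix factorization}\label{s:nmf}
We use the same packing system, but two new points need attention. The polytopes must be described by few inequalities rather than by few vertices. Also, the factors of a nonnegative factorization need not lie in the column space of the matrix, so we must force them there.

\begin{proof}[Proof of Theorem~\ref{t:nmf}]
Start with a small array problem. Combine the $m$ entries of each map $\phi_{il}$ and $\psi_{il}$ with the multipliers $1,mn+1,\dots,(mn+1)^{m-1}$. The entries of all row and column sums lie in $[-mn,mn]$, so we obtain an equivalent array problem with $p=1$. Its numbers have $O(m\log(2mn))$ bits. Consider its packing system.

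\emph{Step 1: a description by monotone inequalities.} The polytope $P_{u_i}$ is an affine image of the product of the $m$ polytopes
\[
\co\{(s,s^2,\phi_{il}(s)):0\le s\le n\}\subset\R^3,
\]
and the same holds for $P_{v_l}$ with $\psi_{il}$. Each factor is described by $O(n)$ inequalities, which can be computed in polynomial time. Append the $3m$ coordinates of the product as resources with infinite budgets, setting them to zero for the methods $c_l$. Then normalize. Now $D=O(m)$, and every $P_\theta\subset[0,C]^D$ is described by $O(mn)$ inequalities $\langle z,x\rangle\ge b$.

Next we double the resources. Write $z=z^+-z^-$ for the positive and negative parts, and replace $P_\theta$ by the set $\widehat P_\theta$ of pairs $(x,\bar x)\ge0$ such that
\[
x+\bar x\ge C\one,\qquad
\langle z^+,x\rangle+\langle z^-,\bar x\rangle\ge b+C\langle z^-,\one\rangle\quad\text{for each inequality of }P_\theta .
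\]
The old tasks get budget $3mC$ in each new resource. For each old method $\theta$, add a method $\theta^*$ that forms its own job, with
\[
\widehat P_{\theta^*}=\{(x,\bar x)\ge0:x+\bar x\ge C\one\}.
\]
Add the test of $\theta^*$ and the task with $\Theta=\{\theta,\theta^*\}$, both with budget $C$ in every resource.

A solution $(x_\theta)$ of the old system gives a solution of the new one: choose $(x_\theta,C\one-x_\theta)$ for $\theta$ and $(C\one-x_\theta,x_\theta)$ for $\theta^*$. Conversely, the task $\{\theta,\theta^*\}$ forces $x+\bar x=C\one$ for the point of $\widehat P_\theta$, and then $x\in P_\theta$. So the two systems are equivalent.

In the new system, each $\widehat P_\theta$ is described by $w\ge0$ and by inequalities $\langle z,w\rangle\ge b$ with $z\ge0$. We may assume that $b\ge0$, since the other inequalities are redundant. Pass to the conic form of Section~\ref{s:cone}, and let $r$ be the number of methods plus the number of resources. Then $r$ depends only on $m$, and $r=\Theta(m)$.

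\emph{Step 2: the matrix.} Define a linear functional $\chi_\theta$ for each method by
\[
\chi_{v_l}=t_l-\kappa_l,\qquad \chi_{c_l}=t_l-\iota_l,\qquad \chi_\theta=t_{j(\theta)}\ \text{ for the other methods},
\]
where $t_l$ is the coordinate of the job $\{v_l,c_l\}$. It equals one on $g_\theta$, vanishes on the vectors of the other methods, and is nonpositive on the slack vectors. Let $\mathcal F$ be the matrix whose rows are the following functionals:
\begin{itemize}
\item all coordinates $t_j$ and $w_\rho$, including the licenses;
\item $f_l=\iota_l+\kappa_l-t_l$ and $f_l'=\iota_l+\kappa'_l-t_l$, for $l\in[m]$;
\item $\langle z,w\rangle-b\chi_\theta$, for each method $\theta$ and each inequality $\langle z,w\rangle\ge b$ of $\widehat P_\theta$.
\end{itemize}
For every choice $w_\theta\in\widehat P_\theta$, these functionals are nonnegative on all $g_\theta$ and $g_\rho$. Note that $f_l$ and $f'_l$ vanish on all test vectors.

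Let $Q$ be the matrix whose columns are the slack vectors and the task vectors, and put $M=\mathcal FQ$. If the system has a solution, then \eqref{e:cone} writes every column of $M$ as a nonnegative combination of the $r$ nonnegative vectors $\mathcal Fg_\theta$ and $\mathcal Fg_\rho$. So $M$ is nonnegative and has nonnegative rank at most $r$. In particular, if $M$ has a negative entry, we may report that the array problem is unsolvable.

\emph{Step 3: identifying the factors.} Conversely, suppose that every column of $M$ is written as a nonnegative combination of $r$ nonnegative vectors, which we call \emph{factors}. A factor is \emph{used} in a column if its coefficient there is positive. It then vanishes in every row in which that column vanishes.

Assign a column and a row of $M$ to each method and each resource as follows.
\begin{center}
\begin{tabular}{lll}
object & column & row\\ \hline
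a method $\theta$ other than $c_1,\dots,c_m$ & test of $\theta$ & $t_{j(\theta)}$\\
the method $c_l$ & test of $c_l$ & $\kappa_l$\\
the resource $\kappa_l$ & its slack vector & $f_l$\\
the resource $\kappa'_l$ & its slack vector & $f'_l$\\
any other resource $\rho$ & its slack vector & $w_\rho$
\end{tabular}
\end{center}
In each case the entry of $M$ is one. So we can choose a factor, denoted $\hat g_\theta$ or $\hat g_\rho$, that is used in the assigned column and is positive in the assigned row.

For any two objects, the row of one vanishes on the column of the other. Indeed:
\begin{itemize}
\item The row $t_{j(\theta)}$ vanishes on all other assigned columns, except on the test of $c_l$ when $\theta=v_l$. In that case $\kappa_l$ vanishes on the test of $v_l$.
\item The row $\kappa_l$ vanishes on all other assigned columns, except on the slack vector of $\kappa_l$. In that case $f_l$ vanishes on the test of $c_l$.
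\item The row $w_\rho$ vanishes on every other slack vector. Among the slack vectors of the resources $\kappa_1,\kappa_1',\dots,\kappa_m,\kappa_m'$, the rows $f_l$ and $f'_l$ are positive only on their own.
\end{itemize}
Hence the $r$ chosen factors are distinct, and there are no others.

The test of $c_l$ is positive in row $\kappa'_l$. The only factors that can be positive in this row are $\hat g_{c_l}$ and $\hat g_{\kappa'_l}$. The latter is positive in row $f'_l$, so it is not used in a test. Thus $\hat g_{c_l}$ is positive in both rows $\kappa_l$ and $\kappa'_l$. The factor of every other method is positive in a job row. It follows that no factor of a method is used in a slack column.

Among the factors of resources, only $\hat g_\rho$ can be positive in row $w_\rho$. The slack column of $\rho$ is positive in that row, so $\hat g_\rho$ is too. Therefore $\hat g_\rho$ is used in no other slack column. Each slack column thus uses exactly one factor, and after rescaling we have $\hat g_\rho=\mathcal Fg_\rho$.

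The slack vector of a license is positive on some $f_l$ or $f'_l$, so its factor is used in no test. Hence row $\iota_l$ of the test of $v_l$ must come from $\hat g_{v_l}$. Now the factor of each method is positive in a row that vanishes on all other tests: row $\iota_l$ for $v_l$, row $\kappa_l$ for $c_l$, and row $t_{j(\theta)}$ for the remaining methods.

So the test of $\theta$ uses only $\hat g_\theta$ and factors of resources that are not licenses. Subtracting the latter and rescaling, we obtain
\[
\hat g_\theta=\mathcal F(e_{j(\theta)},w_\theta)
\]
for a vector $w_\theta$ that has the licenses prescribed for $\theta$. Since $\hat g_\theta\ge0$ and $\chi_\theta(e_{j(\theta)},w_\theta)=1$, we have $w_\theta\in\widehat P_\theta$. The map $\mathcal F$ is injective, so every task vector is a nonnegative combination of the vectors $(e_{j(\theta)},w_\theta)$ and $g_\rho$. By \eqref{e:cone}, Step 1, and Lemma~\ref{l:gadget}, the array problem is solvable.

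\emph{Step 4: conclusion.} The matrix $M$ has $O(m^2n)$ rows and $O(m)$ columns, and it is constructed in time $(2mn)^{O(1)}$. Apply Lemma~\ref{l:array}(b) with $m$ fixed. Then $r=\Theta(m)$ is a constant and $L=O_m(2^{c_1\nu/m^2})$ for an absolute constant $c_1$. As in the proof of Theorem~\ref{t:lower}, an algorithm with running time $f(r)L^{o(r^2)}$ contradicts ETH once $m$ is large.
\end{proof}

\section{Discussion}\label{s:disc}
We have shown that the global minimum in archetypal analysis can be approximated in polynomial time for every fixed $k$, and that under ETH the optimal exponent is $\Theta(k^2)$. The upper and lower bounds have the same origin: each of the $k$ archetypes has about $k$ relevant coordinates, and each coordinate can encode an independent choice. The same count explains the exponent $r^2$ for the nonnegative rank.

The algorithm is a theoretical one, and we do not propose it as a replacement for local solvers. The lower bounds concern the worst case. Our hard datasets have a heavily weighted group of inner points and a lightly weighted group of outer points that determines the constraint. It would be interesting to know which distributions, among those covered by the consistency theory of \cite{OWXZ}, allow a much faster method.

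Three further questions remain. (i) Our hard instances have affinely dependent archetypes, and we do not know whether the exponent $k^2$ is needed when the optimal polytope is a nondegenerate simplex. (ii) We do not know whether the factor $k^{O(1)}\sqrt N$ can be achieved in time polynomial in $k$. This would make Theorem~\ref{t:lower}(i) sharp up to the dependence on $k$. (iii) Lemma~\ref{l:stab} uses the fact that every data point is close to the archetype polytope when the objective is small. It would need to be modified to treat the variance-regularized problem of \cite{OWXZ}.

\end{document}
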